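\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\Kn}{\mathcal K_n}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sn}{sn}

\title[The class of a complete Poncelet curve]{Poncelet--Darboux, Klein, and Jacobi: the class of a complete Poncelet curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

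\begin{document}

\begin{abstract}
A real algebraic curve is a complete $n$-Poncelet curve if its real points are exactly the envelopes of the sides and diagonals of a Poncelet family of $n$-gons inscribed in the unit circle. Hunziker, Mart\'inez-Finkelshtein, Poe and Simanek described such curves of the minimal class $n-1$ and conjectured that there are no others.

We find the exact threshold below which this is true. If $p$ is the least prime factor of $n$, the class of a complete $n$-Poncelet curve is either $n-1$ or at least $3n-2n/p-1$. For irreducible curves the second bound becomes $3n-3$. Both bounds are attained for every $n\ge3$, so the conjecture fails in every rank.

Neither convexity nor the location of the foci restores it. For every $n\geq 3$ we construct complete curves of arbitrarily large class whose envelopes are nested smooth strictly convex ovals (together with a point when $n$ is even) and whose real foci all lie in the unit disk.
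\end{abstract}

\maketitle

\section{Introduction}

This paper is about algebraic curves in the unit disk $\D$ that touch all sides and diagonals of a family of $n$-gons with vertices on the unit circle $\T$. We first recall the background and summarize the results; precise definitions are in Section~\ref{sec:tools}.

Poncelet proved that an ellipse inscribed in one such $n$-gon is inscribed in a whole family of them. Darboux \cite{Dar} saw that it is natural to include the diagonals. Their envelopes and the ellipse together form a curve of class $n-1$, and the closure property extends to other curves of that class. No smaller class is possible, since $n-1$ chords leave each vertex. From 1998 on, these curves reappeared in connection with numerical ranges (Gau and Wu \cite{GW}, Mirman \cite{M98}), Blaschke products (see \cite{DGSV}), and paraorthogonal polynomials \cite{MSS}.

Hunziker, Mart\'inez-Finkelshtein, Poe and Simanek \cite{HMPS} call a real algebraic curve $\Gamma$ a \emph{complete $n$-Poncelet curve} when $\Gamma(\R)$ is exactly the union of the envelopes. Their main theorem contains the following description.

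\begin{thmx}[{\cite[Theorem 4.1]{HMPS}}]\label{thm:A}
Let $\Gamma$ be a complete $n$-Poncelet curve of class $n-1$. Then its real foci $f_1,\dots,f_{n-1}$ lie in $\D$ and determine $\Gamma$. The vertex sets of the polygons are the level sets on $\T$ of
\begin{equation}\label{eq:Bl}
z\prod_{j=1}^{n-1}\frac{z-f_j}{1-\overline{f_j}z}.
\end{equation}
\end{thmx}

The same theorem asserts conversely that a complete curve with all real foci in $\D$ has class $n-1$. In \cite[Remark 4.2(a)]{HMPS} it is conjectured that the hypothesis on the class can be dropped altogether; the question is recalled by Piene and Shapiro \cite{PS}. Poncelet curves of higher class do exist, by work of Mirman and Shukla \cite{M03,MS}, but those examples have extra real arcs and are not complete (see \cite[Example 3.15]{HMPS} and Remark~\ref{rem:Bez}). Smooth Poncelet curves, with no algebraicity required, are described in \cite{HW}.

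One can raise the class artificially by adding a component without real points. To exclude this, \emph{$\Gamma$ will always be the Zariski closure of the envelopes}. Let $n\ge3$ and let $p$ be its least prime factor. We prove the following.
\begin{itemize}
\item In Theorem~\ref{thm:A}, ``of class $n-1$'' can be replaced by ``of class less than $3n-2n/p-1$'', and for irreducible curves by ``of class less than $3n-3$''. Both thresholds are optimal for every $n$ (Theorem~\ref{thm:gap}). In particular, the conjecture is false for every $n$, even for irreducible curves.
\item For every $n$ there are complete curves of arbitrarily large class with smooth, strictly convex, nested envelopes and all real foci in $\D$ (Theorem~\ref{thm:convex}). So the converse asserted in \cite[Theorem 4.1]{HMPS} needs an additional hypothesis.
\end{itemize}

The lower bound comes from monodromy and the standard clique--coclique averaging argument for vertex-transitive graphs. In the constructions, the difficulty is to exclude isolated real points of $\Gamma$, and for this we use Klein's reality formula. The convex examples also need rational functions with prescribed critical points (compare \cite{Gol}). The linearized problem resembles the residue conditions for minimal surfaces with flat ends \cite{EK}.

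Section~\ref{sec:tools} collects the tools. Section~\ref{sec:gap} proves the bounds and their sharpness, and Section~\ref{sec:convex} treats the convex case.

\section{The toolbox}\label{sec:tools}

\subsection{Tool set 1: Tangent coordinates}

A \emph{family of convex $n$-Poncelet polygons} is given by an orientation preserving $C^\infty$ diffeomorphism $\tau$ of $\T$ such that $\tau^n=\mathrm{Id}$ and the points $z,\tau(z),\dots,\tau^{n-1}(z)$ are distinct and in counterclockwise order. For $0<k<n$, let $C_k$ be the envelope of the chords $[z,\tau^k(z)]$, and put $\Kn=\bigcup_k C_k$.

The pole of the chord $[z,w]$ with respect to $\T$ is
\[
\Pi(z,w)=\bigl(1+zw: i(1-zw): z+w\bigr).
\]
The map $\Pi:\P^1\times\P^1\to\P^2$ is the quotient by the \emph{swap} $(z,w)\mapsto(w,z)$. Hence
\begin{equation}\label{eq:real}
\Pi(z,w)\text{ is real}\quad\Longleftrightarrow\quad |z|=|w|=1\ \text{ or }\ w=1/\bar z .
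\end{equation}
Let $G_k\subset\T^2$ be the graph of $\tau^k$, and put $C_k^*=\Pi(G_k)$ and $\Kn^*=\bigcup_kC_k^*$. We always assume that the Zariski closure $\Gamma^*$ of $\Kn^*$ is a curve. Its dual is $\Gamma$, and $c=\deg\Gamma^*$ is the \emph{class} of $\Gamma$. As in \cite{HMPS}, the dual of a line is a point, which counts as a component of class one. The curve $\Gamma$ is \emph{complete} if $\Gamma(\R)=\Kn$. Here $\Gamma(\R)$ denotes all real points, including isolated ones.

Each $\tau^k$ is smooth and semialgebraic, hence analytic \cite[Proposition 8.1.8]{BCR}. So each $G_k$ lies in one irreducible component of $\Pi^{-1}(\Gamma^*)$, and each component is the Zariski closure of some $G_k$. Let $P(z,w)=0$ be the reduced equation of $\Pi^{-1}(\Gamma^*)$; this is Mirman's parametrization. Since $\Pi$ maps $\{z\}\times\P^1$ isomorphically onto a line, $P$ has degree $c$ in each variable. The \emph{real foci} are the points $w$ with $(1:i:w)\in\Gamma^*$, that is, the roots of $P(0,w)$.

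For each $\mu\in\R$ there is a unique $\lambda_k(\mu)\in(0,\pi)$ with $(e^{i(\mu-\lambda_k)},e^{i(\mu+\lambda_k)})\in G_k$. The pole of this chord is $(\cos\mu:\sin\mu:\sigma_k(\mu))$, where $\sigma_k=\cos\lambda_k$, and
\begin{equation}\label{eq:sigma}
\sigma_1>\dots>\sigma_{n-1},\qquad \sigma_k(\mu+\pi)=-\sigma_{n-k}(\mu).
\end{equation}
The envelope $C_k$ is parametrized by $(\sigma_k+i\sigma_k')e^{i\mu}$, with velocity $i\rho_ke^{i\mu}$, where $\rho_k=\sigma_k+\sigma_k''$. If $G_k$ is parametrized by $(e^{i\vartheta_1},e^{i\vartheta_2})$ with $\vartheta_1',\vartheta_2'>0$, the chain rule shows that $\rho_k$ is a positive multiple of
\begin{equation}\label{eq:J}
J=(\vartheta_1'+\vartheta_2')\cot\frac{\vartheta_2-\vartheta_1}{2}+\frac{\vartheta_1''}{\vartheta_1'}-\frac{\vartheta_2''}{\vartheta_2'} .
\end{equation}

\begin{lem}\label{lem:finite}
If $\Gamma(\R)\setminus\Kn$ is finite, then so is $\Gamma^*(\R)\setminus\Kn^*$.
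\end{lem}

\begin{proof}
A line in $\Gamma^*$ contains an immersed circle $C_k^*$, which then fills its real part. On the union of the other components, duality is a real birational map that carries $\Kn^*$ to $\Kn$. So infinitely many real points outside $\Kn^*$ would give infinitely many outside $\Kn$.
\end{proof}

\subsection{Tool set 2: Klein's formula}

For a reduced real plane curve $\Delta$, put
\[
\nu(\Delta)=\sum_{x\in\Delta(\R)}(m_x-r_x),
\]
where $m_x$ is the multiplicity at $x$ and $r_x$ is the number of real branches through $x$. Thus a real branch contributes its multiplicity minus one, and a non-real branch centered at a real point contributes its multiplicity.

\begin{thmx}[{Klein, Schuh; see \cite[6.D]{Viro}, \cite{Wall}, \cite[Remark 2.2]{MO}}]\label{thm:Klein}
If $\Delta$ is an irreducible real plane curve other than a line, and $\Delta^*$ is its dual, then
$\deg\Delta-\nu(\Delta)=\deg\Delta^*-\nu(\Delta^*)$.
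\end{thmx}

Both sides are additive over components. For a holomorphic map $F$ on a compact Riemann surface, let $R(F)$ be the total order of vanishing of $dF$.

\begin{lem}\label{lem:Klein}
Let $\mathcal S\subset\{1,\dots,n-1\}$ be invariant under $k\mapsto n-k$. Let $z,w$ be meromorphic functions on a compact, possibly disconnected, Riemann surface $X$. Suppose that $X_\T\subset X$ is a union of analytic circles that meets every component and is mapped by $(z,w)$ diffeomorphically onto $\bigcup_{k\in\mathcal S}G_k$. Put
\[
f=\Pi(z,w),\qquad \Delta=f(X),\qquad E=f^{-1}(\P^2(\R))\setminus X_\T .
\]
Assume that $E$ is finite, that $df\ne0$ on $E$, and that $\Delta$ contains no line. Then $\Delta$ is the Zariski closure of $\bigcup_{k\in\mathcal S}C_k^*$, and
\begin{equation}\label{eq:Pl}
\deg\Delta=\deg z,\qquad 2(\deg\Delta^*-\deg\Delta)=R(z)-R(f).
\end{equation}
Let $I$ be the total number of distinct zeros modulo $2\pi$ of the functions $\rho_k$, $k\in\mathcal S$, counted separately for each $k$. Then
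\begin{equation}\label{eq:Klein}
I\le R(z)-R(f)+|E|,
\end{equation}
and equality implies $\Delta^*(\R)=\bigcup_{k\in\mathcal S}C_k$.
\end{lem}

\begin{proof}
Every component of the image of $(z,w)$ contains some $G_k$, and all but finitely many points of $G_k$ have exactly one preimage. So $X$ is the normalization of the Zariski closure $\Pi^{-1}(\Delta)$ of these graphs, and it is a double cover of the normalization of $\Delta$. In particular $\deg z=\deg\Delta$, and $f$ has degree $2\deg\Delta$ as a parametrized plane curve. The Pl\"ucker and Riemann--Hurwitz formulas give
\[
2\deg\Delta^*=4\deg\Delta-\chi(X)-R(f),\qquad R(z)=2\deg\Delta-\chi(X).
\]
This proves \eqref{eq:Pl}.

Real points of the normalization of $\Delta$ are never isolated. Since $E$ is finite, the real branches of $\Delta$ are exactly those coming from $X_\T$, and they are smooth. The non-real branches at real points come from $E$; they too are smooth, and each has two preimages. Hence $\nu(\Delta)=|E|/2$.

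Each zero of a function $\rho_k$ gives a singular real branch of $\Delta^*$, and each such branch is counted twice. If $M$ is the number of non-real branches of $\Delta^*$ centered at real points, then $\nu(\Delta^*)\ge I/2+M$. Theorem~\ref{thm:Klein} now gives $I+2M\le R(z)-R(f)+|E|$. Equality in \eqref{eq:Klein} forces $M=0$. Then every real point of $\Delta^*$ lies on a real branch, that is, on some $C_k$.
\end{proof}

\subsection{Tool set 3: Jacobi's parametrization}\label{sec:Jacobi}

We use standard properties of the Jacobi function $\sn$ with modulus $\varkappa\in(0,1)$ and periods $4K$, $2iK'$; see \cite[Ch.~22]{WW}. The function
\[
x(u)=\sqrt\varkappa\,\sn(u-iK'/2)
\]
has degree two on the torus $\mathcal E=\C/(4K\Z+2iK'\Z)$. With $\iota(u)=2K+iK'-u$, it satisfies
\[
x(\iota(u))=x(u),\qquad x(u+2K)=-x(u),\qquad x(\bar u)=1/\overline{x(u)} .
\]
It maps $\R/4K\Z$ diffeomorphically onto $\T$, and $|x(u)|<1$ exactly when $\Im u\in(0,K')$ modulo $2K'$. As $\varkappa\to0$, we have $K\to\pi/2$ and $x(u)\to-ie^{iu}$ locally uniformly.

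Put $\omega=4K/n$. For real $u$, the points $x(u+k\omega)$ are the vertices of a classical Poncelet polygon. Let $M_u$ be the M\"obius map with $M_u(v)=x(u+v)+O(v^3)$. For real $u$ it takes the upper half-plane onto $\D$, and
\begin{equation}\label{eq:Sch}
M_u^{-1}(x(u+v))=v+S(u)v^3/6+O(v^4),
\end{equation}
where $S$, the Schwarzian derivative of $x$, is real on $\R$.

\begin{lem}\label{lem:Jacobi}
Let $\varkappa$ be small and $0<k<n$.
\begin{enumerate}[(i)]
\item The curve $\{(x(u),x(u+k\omega)):u\in\mathcal E\}$ and the graphs of the maps $M_{u+k\omega}\circ M_u^{-1}$, $u\in\R$, avoid the compact set
\[
Z=\{w=1/\bar z\}\cup\{z=0,\ |w|\ge1\}\subset\P^1\times\P^1 .
\]
\item If $2k\ne n$, then $S(u+k\omega)\not\equiv S(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
The equation $x(u+k\omega)=x(\bar u)$ means $u+k\omega=\bar u$ or $u+k\omega=\iota(\bar u)$ in $\mathcal E$. Real parts exclude the first, and imaginary parts exclude the second. Also, $x(u)\in\D$ implies $x(u+k\omega)\in\D$. The map $M_{u+k\omega}\circ M_u^{-1}$ is an automorphism of $\D$ close to the rotation by $2\pi k/n$, so it has no fixed point on $\T$. This gives (i).

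The poles of $S$ are the critical points of $x$. They form a coset of $2K\Z+iK'\Z$, which is invariant under translation by $k\omega$ only if $2k=n$.
\end{proof}

\section{Complete Poncelet curves of non-minimal class}\label{sec:gap}

\begin{thm}\label{thm:gap}
Let $n\ge3$, let $p$ be the least prime factor of $n$, and let $\Gamma$ be a complete $n$-Poncelet curve of class $c$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $c=n-1$, the real foci lie in $\D$, and the polygons are given by the level sets of \eqref{eq:Bl}.
\item $c\ge 3n-2n/p-1$, and $c\ge3n-3$ if $\Gamma$ is irreducible.
\end{enumerate}
For every $n\geq 3$ there are a complete $n$-Poncelet curve of class $3n-2n/p-1$ and an irreducible one of class $3n-3$.
\end{thm}

\subsection{The lower bounds}

This part uses only that $\Gamma(\R)\setminus\Kn$ is finite. By Lemma~\ref{lem:finite} and \eqref{eq:real}, $P$ has finitely many zeros on $\T^2$ outside the graphs $G_k$, and $P(v,1/\bar v)=0$ for finitely many $v$. So we can choose $z_0\in\T$ such that $P(z_0,\cdot)$ has $c$ distinct nonzero roots, its roots on $\T$ are exactly the points $\tau^k(z_0)$, and no root $v$ satisfies $P(v,1/\bar v)=0$.

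Let $\mathcal V$ be the set of the $c$ holomorphic germs $v$ at $z_0$ with $P(z,v(z))\equiv0$. Call $u,v\in\mathcal V$ \emph{adjacent} if $P(u(z),v(z))\equiv0$. The monodromy group $\mathcal G$ acts on $\mathcal V$ and preserves adjacency. Its orbits correspond to the irreducible factors of $P$. The elements of $\mathcal T=\{\tau,\dots,\tau^{n-1}\}\subset\mathcal V$ are pairwise adjacent.

Each component of $\{P=0\}$ is the Zariski closure of a subset of $\T^2$. Hence the involution
\[
v^\dagger(z)=1/\overline{v(1/\bar z)}
\]
preserves adjacency and every orbit. It fixes the elements of $\mathcal T$. By the choice of $z_0$, if $v\notin\mathcal T$ then $v$ and $v^\dagger$ are distinct and not adjacent.

We claim that every orbit $O\not\subset\mathcal T$ satisfies
\begin{equation}\label{eq:third}
|O|\ge3\,|O\cap\mathcal T| .
\end{equation}
Take $u\in O\cap\mathcal T$. The orbit contains two distinct non-adjacent elements, so by transitivity some $v\in O\setminus\{u\}$ is not adjacent to $u$. Then $v\notin\mathcal T$, and $u,v,v^\dagger$ are distinct and pairwise non-adjacent. For each $g\in\mathcal G$, the set $g(O\cap\mathcal T)$ therefore contains at most one of them. Averaged over $\mathcal G$, it contains $3|O\cap\mathcal T|/|O|$ of them. This proves \eqref{eq:third}.

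Let $H\subset\Z/n\Z$ consist of $0$ and those $k$ for which the orbit of $\tau^k$ lies in $\mathcal T$. For such $k\neq 0$, every branch, over any point of $\T$, of the component containing $G_k$ is a power of $\tau$. Let $k,l\in H\setminus\{0\}$ with $k+l\neq0$. Continuing $\tau^k\circ\tau^l$ along a generic loop gives a germ $\tau^{k'}\circ\tau^{l'}$ in $\mathcal V$, hence in $\mathcal T$. So $H$ is a subgroup, and $q=|H|$ divides $n$. By \eqref{eq:third},
\[
c\ge(q-1)+3(n-q)=3n-2q-1 .
\]
If $q<n$, then $q\le n/p$. If in addition $\Gamma$ is irreducible, then $q=1$: for $0\ne k\in H$, the components containing $G_k$ and $G_{n-k}$ would exhaust $\{P=0\}$ and force $q=n$. So (ii) holds when $q<n$.

If $q=n$, then $c=n-1$. By Vieta's formula, the function $z\,\tau(z)\cdots\tau^{n-1}(z)$ equals $zP(z,0)$ divided by a polynomial of degree at most $n-1$. It has degree at most $n$, is unimodular on $\T$, and has winding number $n$ there. So it is a Blaschke product of degree $n$, whose zeros are $0$ and the real foci. It is invariant under $\tau$, and (i) follows. \qed

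\begin{remark}\label{rem:Bez}
If $P$ has the Bezoutian form of \cite[Theorem 3.14]{HMPS}, then $\{P=0\}$ is the off-diagonal part of a relation $B(z)=B(w)$ with $B$ rational. Any two elements of $\mathcal V$ are then adjacent, so completeness forces $c=n-1$. Thus the conjecture is true for Bezoutian curves. The Poncelet property, however, makes the relation transitive only along the real polygons. None of the non-minimal curves constructed below is Bezoutian, and this is the step at which the derivation of the focal criterion in \cite{HMPS} fails for them.
\end{remark}

\subsection{Three families of minimal class}\label{sec:base}

To prove sharpness, write $n=mq$ and put
\[
B(x)=x\,\frac{x^{m-1}-a}{1-ax^{m-1}},\qquad 0\le a<1 .
\]
We use three choices:
\begin{enumerate}[(a)]
\item $n$ odd, $m=p$, $a=0$;
\item $n$ even, $m=2$, $a$ close to $1$;
\item $m=n$, $a$ close to $1$.
\end{enumerate}
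Consider the polygons given by the level sets of $B(z^q)$. Let $\mathcal S=\{0<k<n: m\nmid k\}$ and $d=|\mathcal S|=q(m-1)$. Let $Y$ be the normalization of the off-diagonal part of $\{B(x)=B(y)\}$. On $Y$ we have $|x|=1$ if and only if $|y|=1$, and $y\ne1/\bar x$ everywhere. Let $X_0\to Y$ be the normalized cover of degree $q^2$ defined by $z^q=x$, $w^q=y$. We attach the subscript $0$ to the objects of Lemma~\ref{lem:Klein} for $X_0$; thus $E_0=\emptyset$ and $\deg\Delta_0=d$.

\begin{lem}\label{lem:base}
The components of $\Delta_0$ are smooth and are not lines. The functions $\rho_k$, $k\in\mathcal S$, change sign at least $R_0(z)-R_0(f)$ times in total.
\end{lem}

\begin{proof}
In case (a) the components are circles, and $R_0(z)-R_0(f)=0$ by \eqref{eq:Pl}.

For $z=e^{i(\mu-\lambda)}$ and $w=e^{i(\mu+\lambda)}$, the equation $B(z^q)=B(w^q)$ reads
\[
\sin(mq\lambda)-a^2\sin((m-2)q\lambda)=2a\sin(q\lambda)\cos(d\mu).
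\]
In cases (b) and (c) we have $d\ge2$, and $\Delta_0$ has the equation $Q(\sigma)=\cos(d\mu)$, where $\sigma=\cos\lambda$. In terms of Chebyshev polynomials, $Q=T_d/a$ in case (b) and $Q=(U_d-a^2U_{d-2})/(2a)$ in case (c). In homogeneous coordinates, with $r^2=u_1^2+u_2^2$, this is
\[
2r^dQ(u_3/r)=(u_1+iu_2)^d+(u_1-iu_2)^d .
\]
For real $\mu$ the $d$ roots $\sigma_k(\mu)$, $k\in\mathcal S$, are distinct. So $\pm1$ are not critical values of $Q$, and the curve is smooth where $r\ne0$. It meets each line $u_1=\pm iu_2$ in $d$ distinct points, so it is smooth everywhere. Its class is $d(d-1)$, and $R_0(z)-R_0(f)=2d(d-2)$ by \eqref{eq:Pl}.

At $\mu=l\pi/d$ we have $\sigma_k''=(-1)^{l+1}d^2/Q'(\sigma_k)$, and $Q'(\sigma_k(\mu))$ has constant sign. As $a\to1$, $Q\to T_d$. At these values of $\mu$, each root other than the largest and the smallest tends to a double root of $T_d-(-1)^l$, so $|\sigma_k''|\to\infty$. Hence $d-2$ of the functions $\rho_k$ change sign at least $2d$ times each.
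\end{proof}

\subsection{A perturbation of degree three}

Choose $\zeta\in\T$ so that no $\rho_k$, $k\in\mathcal S$, vanishes at a chord with $z^q=\zeta$ or $w^q=\zeta$. After a rotation, $\zeta=1$. For small $\eps>0$ put $\beta=1-\eps$, $\alpha=\beta-\eps^{5/2}$, and
\[
g(x)=x\,\frac{x-\alpha}{1-\alpha x}\,\frac{1-\beta x}{x-\beta}
=x\left(1+\frac{\eps^{5/2}(1-x^2)}{(x-\beta)(1-\alpha x)}\right).
\]
As $\eps\to0$, $g$ tends to the identity locally uniformly on $\P^1\setminus\{1\}$. Write $g(e^{i\theta})=e^{iG(\theta)}$. Differentiating the Poisson kernel in the radius gives
\[
G'(\theta)=1-2\Re\int_\alpha^\beta\frac{e^{i\theta}\,dr}{(e^{i\theta}-r)^2}.
\]
So $G'=1+O(\eps^{1/2})$ uniformly, and for fixed real $s$,
\begin{equation}\label{eq:G2}
G''(\eps s)=\eps^{-1/2}\left(\frac{4s(3-s^2)}{(1+s^2)^3}+o(1)\right).
\end{equation}
In particular, $g$ is a diffeomorphism of $\T$, and the sets
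\[
\{z\in\T: z^q\in g(B^{-1}(\eta))\},\qquad \eta\in\T,
\]
define a family of convex $n$-Poncelet polygons. If $m\mid k$, then $\tau^k$ is a rotation and $C_k$ is a circle or the origin. These components contribute $q-1$ to the class and have no other real points.

For $k\in\mathcal S$ we apply Lemma~\ref{lem:Klein} to the normalized cover $X\to Y$ defined by
\[
z^q=g(x),\qquad w^q=g(y),
\]
with $X_\T$ the preimage of $\{|x|=1\}$. Call the $2(m-1)$ points of $Y$ with $x=1$ or $y=1$ the \emph{sites}. Near each site, one of $g(x)$, $g(y)$ has two simple zeros and two simple poles, while the other is finite and nonzero. Every component of $Y$ has sites of both kinds, so its preimage in $X$ is connected. Hence $X_\T$ meets every component of $X$. Away from the sites, \eqref{eq:J} converges to its unperturbed value, so $\Delta$ contains no line.

\smallskip
\emph{The set $E$.} Fix a small open disk $U$ containing $1$ and symmetric with respect to $\T$. We take it so small that over $x\in\overline U$ the branches $y(x)$ are univalent and stay away from $\overline U\cup\{0,\infty\}$. For small $\eps$, $g$ is injective outside $U$ and commutes with reflection in $\T$. So $g^{-1}(\T)\setminus U\subset\T$. Since $x$ or $y$ lies outside $U$, the equations $|z|=|w|=1$ hold only on $X_\T$.

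The equation $w=1/\bar z$ implies $g(x)=1/\overline{g(y)}$. By compactness, this has no solution with $x,y\notin U$. Consider a site with $x\in U$; the other kind is symmetric. The function $A(x)=1/\overline{g(y(x))}$ is antiholomorphic on $U$, with values in a fixed compact subset of $\C\setminus\overline U$. On the circles of radius $\eps/2$ about the poles $\beta$ and $1/\alpha$ we have $g(x)=1+o(1)$. By the argument principle, $g$ takes each value of $A$ exactly once inside each circle; the third preimage lies outside $U$. Composing $A$ with the two inverse branches gives two antiholomorphic maps of $U$ into compact subsets of $U\setminus\T$. They are strict hyperbolic contractions, so each has exactly one fixed point.

Each of these two solutions lifts to exactly $q$ points with $w=1/\bar z$. At those points $w$ is a local coordinate and $z\ne w$, so $df\ne0$. Thus Lemma~\ref{lem:Klein} applies, with
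\[
|E|=2(m-1)\cdot2q=4d .
\]

\emph{Ramification.} We have $\deg z=3d$. Over the zeros and poles of $x$ and $y$, the covers $X$ and $X_0$ of $Y$ have the same ramification. The cover $X$ has four more branch points near each site, each contributing $q^2-q$. By Riemann--Hurwitz,
\[
R(z)=R_0(z)+4d+8(m-1)(q^2-q)=R_0(z)+8qd-4d .
\]
The components of $\Delta_0$ are smooth, so $R_0(f)$ is the number of fixed points of the swap on $X_0$. The swap has the same number of fixed points on $X$. Indeed, there are none in case (a), and $X=X_0=Y$ in case (c). In case (b), both covers are unramified over the two fixed points on $Y$, and each has $2q$ fixed points. Since $df=0$ at a fixed point, $R(f)\ge R_0(f)$.

\smallskip
\emph{Zeros of $\rho_k$.} The sites have $2(m-1)q^2=2qd$ preimages in $X_\T$. Around each, fix a small closed arc on which the unperturbed $J$ has no zero. The sign changes from Lemma~\ref{lem:base} persist outside these arcs. On each arc, $J=\pm G''/G'+O(1)$. By \eqref{eq:G2}, the signs of $J$ alternate at $\theta=-2\eps,-\eps,\eps,2\eps$. The signs at the two ends of the arc agree, so $J$ has at least four zeros on it. Therefore
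\[
I\ \ge\ R_0(z)-R_0(f)+8qd\ \ge\ R(z)-R(f)+|E| .
\]

Equality holds in \eqref{eq:Klein}, so $\Gamma$ is complete. Its class is $q-1+3d=3n-2q-1$. In cases (a) and (b), $q=n/p$. In case (c), $q=1$, and $\Delta$ is irreducible because it has the same normalization as the smooth curve $\Delta_0$. This completes the proof of Theorem~\ref{thm:gap}. \qed

\section{Convex case}\label{sec:convex}

The curves just constructed have real cusps, and their duals have isolated real points. Neither feature is necessary.

\begin{thm}\label{thm:convex}
Let $n\ge3$, $L\ge1$ and $D=4nL+1$. There is a complete $n$-Poncelet curve $\Gamma$ with the following properties.
\begin{enumerate}[(i)]
\item Its class is $D(n-1)$ if $n$ is odd, and $D(n-2)+1$ if $n$ is even.
\item The curves $C_k$, $k<n/2$, are disjoint nested ovals of positive curvature, consisting of nonsingular points of $\Gamma$. If $n$ is even, $C_{n/2}=\{0\}$.
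\item $\Gamma^*(\R)=\Kn^*$.
\item All real foci of $\Gamma$ lie in $\D$.
\end{enumerate}
\end{thm}

We will apply to the polygons of Section~\ref{sec:Jacobi} a rational diffeomorphism $h$ of $\T$ whose critical set is a union of complex Poncelet polygons. This gives $R(f)\ge R(z)$, and it then remains to arrange that $E=\emptyset$.

\subsection{A local model}

Write $\Rh=\R\cup\{\infty\}$ and $\Omega_\pm=\{|s\mp i|\le1/2\}$. For small $t>0$ let
\[
\chi_\pm(s)=\frac1{s\mp i}\mp\frac{2i}{3(s\mp i)^2},\qquad \psi=t(\chi_++\chi_-),\qquad \varphi(s)=s+\psi(s).
\]
The real rational function $\varphi$ has degree five and eight distinct critical points $c_1,\dots,c_8$. They are the double poles $\pm i$, three points near $i$ with $(s-i)^3\sim-4it/3$, and the conjugates of these three. On $\partial\Omega_\pm$, the function $\varphi=s+O(t)$ is not real. So $\varphi$ takes each value of $\Rh$ exactly twice in each of $\Omega_\pm$. Put $\Sigma=\varphi^{-1}(\Rh)\cap(\Omega_+\cup\Omega_-)$.

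Call a rational function $V$ \emph{admissible} if its only possible finite poles are $\pm i$, the function $V/\varphi^2$ is holomorphic with zero derivative at $\pm i$, and $V'=0$ at the other six critical points. These are the conditions for a deformation $\varphi+\eps V+\cdots$ of maps $\C\to\P^1$ to keep $c_1,\dots,c_8$ critical to first order.

\begin{lem}\label{lem:model}
For small $t$ the following hold.
\begin{enumerate}[(i)]
\item An admissible $V$ with $V=O(s^2)$ at infinity is a linear combination of $1,\varphi,\varphi^2$.
\item There is a real admissible $W=s^3/3+O(s)$ such that $\Im\bigl(W/(1+\varphi^2)\bigr)\ne0$ on $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
The condition at $\pm i$ says that $V$ minus a multiple of $\varphi^2$ has at most a double pole. Thus $V$ is admissible if and only if $V'/\varphi'$ is holomorphic on $\C\setminus\{\pm i\}$, with principal parts at $\pm i$ proportional to those of $\varphi$. If $V=O(s^3)$, this means
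\[
V'=\bigl(As^2+b_1\varphi+b_0+t\gamma_+\chi_++t\gamma_-\chi_-\bigr)\varphi'
\]
with constant coefficients. The right side has a rational primitive exactly when its residues at $\pm i$ vanish. The terms with $b_0,b_1$ contribute nothing, and $\operatorname{res}_{\pm i}s^2\chi_\pm'=\mp2i/3$. After division by $t$, the two conditions become
\[
\bigl(\mathrm{Id}+O(t)\bigr)\begin{pmatrix}\gamma_+\\ \gamma_-\end{pmatrix}=A\begin{pmatrix}2i/3\\-2i/3\end{pmatrix}.
\]
If $A=0$, then $\gamma_\pm=0$, which proves (i).

For (ii), take $A=1$ and $b_0=b_1=0$, and let $W$ be the primitive with $W(0)=0$. By uniqueness $\gamma_-=\overline{\gamma_+}$, so $W$ is real. Clearly $W=s^3/3+O(s)$. Put
\[
Q_t(y)=-\frac i3-(y-i)+\frac{\gamma_+}2(y-i)^2 .
\]
As $t\to0$, $Q_t(y)\to Q_0(y)=-y/3+i(1+y^2)/3$. We have $(W-Q_t(\varphi))'=e\,\varphi'$, where
\[
e=s^2+1-\gamma_+(s-i)+t(\gamma_--\gamma_+)\chi_-
\]
is holomorphic and uniformly bounded on $\Omega_+$, and $e(i)=O(t)$. So the principal part of $W-Q_t(\varphi)$ at $i$ is
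\[
O(t^2)(s-i)^{-2}+O(t)(s-i)^{-1}.
\]
Its holomorphic part converges on $\partial\Omega_+$, hence on $\Omega_+$, to $s^3/3-Q_0(s)$, which vanishes at $i$.

On $\Sigma\cap\Omega_+$ we have $|\varphi-s|\ge1/2$. Hence $|s-i|=O(t^{1/2})$ and $t|s-i|^{-2}=O(1+|\varphi|)$ there. It follows that $(W-Q_t(\varphi))/(1+\varphi^2)\to0$ uniformly on this set. So $\Im\bigl(W/(1+\varphi^2)\bigr)\to1/3$ uniformly on $\Sigma\cap\Omega_+$. Conjugation handles $\Omega_-$.
\end{proof}

We fix such a $t$, and fix $\varkappa$ as in Lemma~\ref{lem:Jacobi}.

\subsection{A diffeomorphism with prescribed critical points}

Let $N=nL$ and $u_j=u_0+4Kj/N$ for $j\in\Z/N\Z$. Write $x_j=x(u_j)$, $m_j=|x'(u_j)|$, $M_j=M_{u_j}$ and $S_j=S(u_j)$. By Lemma~\ref{lem:Jacobi}(ii), we can choose $u_0\in\R$ so that
\begin{equation}\label{eq:distinct}
S_{j+kL}\ne S_j\qquad\text{for all $j$ and all $0<k<n$ with $2k\ne n$}.
\end{equation}
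Let $\mathcal R$ be the complex manifold, of dimension eight, of rational functions of degree four that vanish at infinity. For $\psi_j\in\mathcal R$ near $\psi$ and small complex $\eps\neq0$, put
\[
h(x)=x\prod_j\frac{2+i\eps m_j\psi_j\bigl(M_j^{-1}(x)/\eps\bigr)}{2-i\eps m_j\psi_j\bigl(M_j^{-1}(x)/\eps\bigr)},
\]
\[
\xi_j(s)=\eps^{-1}M_j^{-1}\bigl(x(u_j+\eps s)\bigr),\qquad
F_j(s)=\eps^{-1}M_j^{-1}\bigl(h(x(u_j+\eps s))\bigr).
\]

\begin{lem}\label{lem:h}
The $\psi_j$ can be chosen holomorphically in $\eps$, with $\psi_j=\psi$ at $\eps=0$, so that the following hold for small $\eps>0$.
\begin{enumerate}[(i)]
\item $h$ has degree $D$ and restricts to an orientation preserving diffeomorphism of $\T$. Its critical points are the $2D-2$ points $x(u_j+\eps c_l)$. If $n$ is even, $h$ is odd.
\item Every point of $h^{-1}(\T)\setminus\T$ has the form $x(u_j+\eps s)$ with $s\in\Omega_+\cup\Omega_-$.
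\item There are real affine maps $A_j=\mathrm{Id}+O(\eps)$ such that
\begin{equation}\label{eq:exp}
A_j\circ F_j=\varphi+\tfrac12\eps^2S_jW+O(\eps^3).
\end{equation}
This is the Taylor expansion of a holomorphic family of maps to $\P^1$, uniform for bounded $s$. Near $\pm i$ it is read after taking reciprocals.
\end{enumerate}
\end{lem}

\begin{proof}
We first extend $F_j$ to $\eps=0$. Use the coordinate $T_j(x)=(2i/m_j)(x_j-x)/(x_j+x)$, so that $T_j(x_je^{i\theta})=(2/m_j)\tan(\theta/2)$. Near $x_j$, the factors of $h$ other than the $j$th are holomorphic in $\eps$ and equal $1+O(\eps^2)$. The addition formula for the tangent gives
\[
\eps^{-1}T_j\bigl(h(x(u_j+\eps s))\bigr)=\frac{\eta_j+\psi_j(\xi_j)}{1-\eps^2m_j^2\,\eta_j\,\psi_j(\xi_j)/4},
\]
where $\eta_j=s+O(\eps)$ and $\xi_j=s+O(\eps^2)$ are holomorphic for bounded $s$. The M\"obius map $T_j\circ M_j$ fixes $0$ with derivative $1$. So $F_j$ is a holomorphic map to $\P^1$, jointly in $s$, $\eps$ and the $\psi_l$, and it equals $s+\psi_j(s)$ at $\eps=0$.

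Require $c_1,\dots,c_8$ to be critical points of every $F_j$. These are $8N$ holomorphic equations on $\mathcal R^N$, satisfied at $\eps=0$, $\psi_j=\psi$. Their differential there is block diagonal. The kernel of each block consists of admissible functions vanishing at infinity, so it is zero by Lemma~\ref{lem:model}(i). The implicit function theorem gives a unique nearby solution. By uniqueness, the $\psi_j$ are real for real $\eps$, so $h(\T)\subset\T$. If $n$ is even, then $M_{j+N/2}=-M_j$, and uniqueness gives $\psi_{j+N/2}=\psi_j$. So $h$ is odd.

On $\T$, the map $h$ is uniformly close to the identity, so it has winding number one. For small $\eps$, each $F_j$ takes every value of $\Rh$ four times in $\Omega_+\cup\Omega_-$, as $\varphi$ does. Thus each point of $\T$ has a preimage on $\T$ and $4N$ preimages, with multiplicity, of the form in (ii). Since $\deg h\le4N+1=D$, equality holds and (ii) follows. The $8N=2D-2$ prescribed critical points are then all the critical points. None lies on $\T$, which proves (i).

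For (iii), expand $F_j=\varphi+\eps V_1+\eps^2V_2+\cdots$. The coefficients are real meromorphic functions on $\C$, with poles only at $\pm i$. Choose $r_0>0$ small. For all large $|s|$ and all complex $|\eps|\le r_0/|s|$, we have $|\xi_j|\ge|s|/2$. Hence each factor in the product defining $h$ equals $1+O(|\eps/s|)$ at $x(u_j+\eps s)$, and
\[
F_j-\xi_j=O(1/|s|)
\]
uniformly. By Cauchy's estimate on $|\eps|=r_0/|s|$, the coefficient of $\eps^l$ in $F_j-\xi_j$ is $O(|s|^{l-1})$. With \eqref{eq:Sch}, this gives
\[
V_1=O(1),\qquad V_2=S_js^3/6+O(s).
\]
In particular, both are rational. The critical points of $F_j$ do not move, so $V_1$ is admissible, and hence constant by Lemma~\ref{lem:model}(i). Then $F_j-\eps V_1$ has the same critical points, so $V_2$ is admissible. By the same lemma, $V_2-S_jW/2$ is a real linear combination of $1$ and $\varphi$. An affine map removes these terms and $\eps V_1$, which proves \eqref{eq:exp}.
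\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}

Define $\tau$ by $\tau(h(x(u)))=h(x(u+\omega))$ for $u\in\R$. If $n$ is even, then $\tau^{n/2}(z)=-z$. So $C_{n/2}=\{0\}$, and its dual is the line at infinity.

Fix $k$ with $0<k<n$ and $2k\ne n$. We apply Lemma~\ref{lem:Klein} with
\[
\mathcal S=\{k,n-k\},\qquad X=\mathcal E,\qquad z=h(x(u)),\qquad w=h(x(u+k\omega)).
\]
The set $X_\T=\{\Im u\in K'\Z\}$ consists of two circles, which are mapped onto $G_k$ and $G_{n-k}$. The curve $\Delta$ is not a line, since concurrent chords would make $\tau^k$ an involution.

Replacing $u$ by $\iota(u)$ replaces $k$ by $n-k$. So in Steps 1 and 2, when $x(u)$ is near $x_j$, we may assume that $u=u_j+\eps s$. With $j'=j+kL$, we then have
\begin{equation}\label{eq:zw}
z=M_j(\eps F_j(s)),\qquad w=M_{j'}(\eps F_{j'}(s)).
\end{equation}

\emph{Step 1: for small $\eps$, $|z|=|w|=1$ only on $X_\T$.} Otherwise Lemma~\ref{lem:h}(ii) gives an index $j$, a sequence $\eps\to0$, and points $s_\eps\to s_0$ in $\Omega_+\cup\Omega_-$ with $F_j(s_\eps),F_{j'}(s_\eps)\in\Rh$. Then $s_0\in\Sigma$. Let $T(y)=y$ if $\varphi(s_0)$ is finite, and $T(y)=-1/y$ otherwise. By \eqref{eq:exp}, the real numbers
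\[
\eps^{-2}\bigl(T(A_jF_j(s_\eps))-T(A_{j'}F_{j'}(s_\eps))\bigr)
\]
converge to
\[
\tfrac12(S_j-S_{j'})\bigl(1+T(\varphi(s_0))^2\bigr)\,\frac{W}{1+\varphi^2}(s_0).
\]
This limit is not real, by \eqref{eq:distinct} and Lemma~\ref{lem:model}(ii), a contradiction.

\smallskip
\emph{Step 2: for small $\eps$, $(z,w)$ avoids the set $Z$ of Lemma~\ref{lem:Jacobi}.} Consider the disks $|u-u_j|\le4\eps$ and their images under $\iota$. Their union is invariant under translation by $\omega$. Outside it, $h(x(u))=x(u)(1+O(\eps))$. So there $(z,w)$ is within spherical distance $O(\eps)$ of the curve $\{(x(u),x(u+k\omega))\}$.

For $|s|\le4$, the spherical distance between $A_jF_j(s)$ and $A_{j'}F_{j'}(s)$ is $O(\eps^2)$ by \eqref{eq:exp}. Multiplication by $\eps$ has spherical Lipschitz constant $1/\eps$, and the affine maps $y\mapsto\eps A_j(y/\eps)$ are $\mathrm{Id}+O(\eps)$. So $\eps F_j(s)$ and $\eps F_{j'}(s)$ are at distance $O(\eps)$. By \eqref{eq:zw}, $(z,w)$ is within $O(\eps)$ of the graph of $M_{j'}\circ M_j^{-1}$. The claim now follows from Lemma~\ref{lem:Jacobi}(i) and compactness.

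Steps 1 and 2, with \eqref{eq:real}, show that $E=\emptyset$. This gives (iii), and Step 2 also gives (iv). By Lemma~\ref{lem:Klein}, $\deg\Delta=\deg z=2D$, which gives (i).

\smallskip
\emph{Step 3: Klein's formula.} Since $z$ has degree $2D$ on a torus, $R(z)=4D$. The $4D-4$ points $u_j+\eps c_l$ and $\iota(u_j+\eps c_l)$ form a set invariant under translation by $\omega$. So both $dz$ and $dw$ vanish on it, and hence so does $df$. The differential $df$ also vanishes at the four fixed points of the swap $u\mapsto\iota(u)-k\omega$. These have $\Im u\in K'/2+K'\Z$, so they are distinct from the previous points. Thus $R(f)\ge4D$, and \eqref{eq:Klein} gives
\[
0\le I\le R(z)-R(f)+|E|\le0 .
\]
By the case of equality, $\Delta^*(\R)=C_k$. This holds for every $k$, so $\Gamma$ is complete.

Since $I=0$, the function $\rho_k$ never vanishes. For $k<n/2$, its mean equals that of $(\sigma_k-\sigma_{n-k})/2$, which is positive by \eqref{eq:sigma}. So $C_k$ is a smooth oval of positive curvature with support function $\sigma_k$. By \eqref{eq:sigma}, these ovals are disjoint and nested, and for even $n$ they surround the origin. The proof of Lemma~\ref{lem:Klein} shows that no non-real branch passes through a real point. Hence all points of the ovals are nonsingular on $\Gamma$, which proves (ii). \qed

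\begin{remark}
Theorem~\ref{thm:gap} determines the first gap in the set of classes of complete curves. We do not determine the whole set, and we do not claim that the classes in Theorem~\ref{thm:convex} are the least possible for curves with properties (ii)--(iv).
\end{remark}

\end{document}
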